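# Kerr radiations from warped symmetries at finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The warped CFT is known to reproduce the absorption probability of a non-extreme Kerr black hole at leading order in the frequency. We extend this matching to $M\omega\le\eta_0L$, where $L=\ell+\frac12$ and $\eta_0$ is an absolute constant. For spins $0,\frac12,1,2$, the absorption probability equals the warped CFT cross section at a renormalized weight, times an explicit factor, with relative error at most $(CM\omega/L)^{2\ell+1/2}$. The bound is uniform in $\ell$, $m$ and $0\le a<M$. For a rotating black hole and $M\omega\ll\ell$, we also prove that one primary with momentum-independent weight and normalization suffices if and only if $M^2\omega^2\ll\ell$.

## 1 Introduction

Scattering of waves is one of the main tests of holographic descriptions of the Kerr black hole. Near extremality, the amplitudes agree with the correlators of the Kerr/CFT correspondence [1, 2]. Away from extremality, a hidden conformal symmetry of the wave equation gives a similar agreement when $M\omega\ll1$ [3], and explains the Gamma functions in the classical formula of Starobinsky, Churilov and Page [4].

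A warped CFT (WCFT) has one Virasoro and one $U(1)$ Kac-Moody algebra [5], and its two point functions are fixed by the global $SL(2,R)\times U(1)$ symmetry [6]. Aggarwal, Castro and Detournay found this algebra at the Kerr horizon [7]. Xu [8] then identified the bulk frequency with the $U(1)$ charge $Q$. He showed that WCFT correlators reproduce the $m$ dependence of the retarded Green's function and of the absorption probability. That comparison is made at leading order in $M\omega$, and it drops a term of order $Q$ in the thermal factor. Later work extended the proposal to other backgrounds [9].

Exact solutions are available at finite frequency. The series of Mano, Suzuki and Takasugi [10] involve a renormalized angular momentum $\nu$, which was read as a conformal weight in [11, 12]. Bonelli, Iossa, Panea Lichtig and Tanzini [13] used Liouville theory to express the absorption probability through the Nekrasov-Shatashvili (NS) function. A related formula between regular singular points was studied in [14], and the convergence of instanton sums in [15]. The NS series has poles at integer $2\nu$, which is where the physical multipoles sit as $\omega\to0$. At fixed $\ell$ one can continue in $\ell$ and expand order by order [16–18]. In particular, it was observed in [17] that the poles first matter at order $\omega^{2\ell+1}$. To our knowledge, none of these works bounds the error at physical multipoles uniformly in $\ell$, or reaches frequencies that grow with $\ell$.

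In this paper we prove such a bound. Let $\mathcal P$ be the absorption probability and $\sigma(\delta)$ the WCFT cross section at weight $\delta$. Theorem 1 states that for $M\omega\le\eta_0L$,

$$
\mathcal P=\mathcal N(\delta)\,\sigma(\delta)\,e^{\Phi_N}(1+\rho),\qquad |\rho|\le (CM\omega/L)^{2\ell+1/2}.
$$

Here $\mathcal N$ is an explicit function of the weight, charge and spin. The weight $\delta$ and the exponent $\Phi_N$ come from the NS series, cut off before its first pole. Theorem 2 identifies the leading deviation from a primary of fixed weight as the factor $\exp(-a^2\omega^2m^2/2L^3)$, and shows that no other fixed weight or normalization removes it. So the matching of [8] holds up to $M\omega\sim\sqrt\ell$ and fails there.

Section 2 reviews the Teukolsky equation. Section 3 treats non-resonant weights and contains the WCFT calculation. Section 4 proves the two theorems, and section 5 discusses them.

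## 2 Review of Kerr perturbations

Let $0\le a<M$, $r_0=\sqrt{M^2-a^2}$ and $\Delta=(r-M)^2-r_0^2$. We take $\omega>0$, $s\in\{0,\pm\frac12,\pm1,\pm2\}$, $\ell\ge|s|$ and $|m|\le\ell$. Our $\ell$ is the usual multipole number, one less than that of [8]. With $x=\cos\theta$ and $K=(r^2+a^2)\omega-am$, the Teukolsky equations [19] are

$$
\partial_x\big((1-x^2)\partial_xS\big)+\Big[a^2\omega^2x^2-2a\omega sx-\frac{(m+sx)^2}{1-x^2}+s+A\Big]S=0,\tag{2.1}
$$

$$
\Delta^{-s}\partial_r(\Delta^{s+1}\partial_rR)+\Big[\frac{K^2-2is(r-M)K}{\Delta}+4is\omega r-A-a^2\omega^2+2am\omega\Big]R=0,\tag{2.2}
$$

where $A=\ell(\ell+1)-s(s+1)$ at $a\omega=0$. Define

$$
z=\frac{r-M}{r_0},\quad b=r_0\omega,\quad \epsilon=2M\omega,\quad k=\frac{2M^2\omega-am}{r_0},\quad q=\epsilon-is,\quad p=\epsilon+is .
$$

Since $K-is(r-M)=r_0[b(z^2-1)+qz+k]$, the function $\psi=\Delta^{(s+1)/2}R$ obeys

$$
\psi''=U\psi,\qquad U=-b^2+\frac{E-\frac14-2bpz}{z^2-1}-\frac{k^2+q^2+2kqz+1}{(z^2-1)^2},\tag{2.3}
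$$

with $E$ equal to

$$
E_{\ell m}=A+(s+\tfrac12)^2+a^2\omega^2-8M^2\omega^2 .\tag{2.4}
$$

We will often treat $E,b,k,q,p$ as independent parameters. We also set

$$
L=\ell+\tfrac12,\qquad \eta=\frac{M\omega}{L},\qquad v=1+\frac{|k|}{L},\qquad \zeta=\frac{bv}{L}.
$$

Throughout, $C$ denotes absolute constants that may change from line to line. For $\eta\le\frac12$,

$$
\zeta\le3\eta,\qquad |q|=|p|\le2L,\qquad |E_{\ell m}-L^2|\le CL^2\eta .\tag{2.5}
$$

The first bound uses $|bk|\le2M^2\omega^2+a\omega L$. The last follows from the min-max principle applied to (2.1).

The solution that is ingoing at the horizon behaves at infinity as $B_{inc}r^{-1}e^{-i\omega r_*}+B_{ref}r^{-1-2s}e^{i\omega r_*}$. Let $Z_s=B_{ref}/B_{inc}$. We use two standard consequences of the Teukolsky-Starobinsky identities [4, 19]: the absorption probability is $1-|Z_sZ_{-s}|$, and $Z_s/Z_{-s}$ is real and positive. Hence $\mathcal P=1-Z_s\overline{Z_{-s}}$.

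The complex conjugate of the spin $-s$ equation is again (2.3). Both factors can therefore be written in terms of the four solutions

$$
\psi_{in/out}\sim(z-1)^{[1\mp i(k+q)]/2}\quad(z\to1),\qquad \psi_{up/dn}\sim e^{\pm ibz}z^{\pm ip}\quad(z\to\infty).
$$

With $W(f,g)=fg'-f'g$, we have $Z_s\overline{Z_{-s}}=W_{in,dn}W_{out,up}/(W_{in,up}W_{out,dn})$. The Plücker identity then gives

$$
\mathcal P=\frac{W_{in,out}\,W_{up,dn}}{W_{in,up}\,W_{out,dn}} .\tag{2.6}
$$

For bosons we assume $k+\epsilon\neq0$, so that $i(k+q)\notin\mathbb Z$ for every spin. The excluded value is the superradiant threshold, where the ratios below are read as limits. The numerator of (2.6) is nonzero and independent of $E$. Thus **$1/\mathcal P$ is an entire function of $E$.**

## 3 Radiations in Kerr spacetime at finite frequency

### 3.1 Matching region

We first trade $E$ for the monodromy exponent $h=\nu+\frac12$, and we write $\delta=h+\frac12$. Let

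$$
\Sigma=\{h:\ L/5<\mathrm{Re}\,h<3L,\ \ |\mathrm{Im}\,h|<L,\ \ \mathrm{dist}(2h,\mathbb Z)>\tfrac14\}.
$$

**Lemma 1.** *There is an absolute constant $c_0>0$ with the following property. Let $L\ge\frac12$, let $k$ be real, and let $|q|,|p|\le2L$. Then there is a holomorphic function*

$$
E(h,b)=h^2+\sum_{n\ge1}e_n(h)b^n,\qquad h\in\Sigma,\quad |b|<c_0L/v,
$$

*such that at $E=E(h,b)$ the monodromy of $z^{-1/2}\psi$ around a large circle has eigenvalues $e^{\pm2\pi ih}$. It is real when all parameters are real. With $\zeta=|b|v/L$,*

$$
|e_n(h)b^n|\le L^2(C\zeta)^n,\qquad |e_n'(h)b^n|\le L(C\zeta)^n .\tag{3.1}
$$

*Proof.* Let $R_0$ be a large absolute constant and $c_0=R_0^{-2}$. Put $E=\kappa^2$ with $L/10<\mathrm{Re}\,\kappa<4L$ and $|\mathrm{Im}\,\kappa|<2L$. In the variable $x=\log z$, the function $\chi=z^{-1/2}\psi$ satisfies $\chi_{xx}=(\frac14+z^2U)\chi$. On the strip $|\mathrm{Re}\,x-\log(R_0v)|<2$, inspection of (2.3) gives

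$$
\tfrac14+z^2U=\kappa^2\big(1+O(1/R_0)\big).
$$

Let $\Pi(x)$ be the square root close to $\kappa$, and let $\tau=\kappa(1+O(1/R_0))$ be its mean over a period. Define $w$ by $w'=\Pi/\tau$, with $w=x$ at $x=\log(R_0v)$. Then $w-x$ is $2\pi i$-periodic and is $O(1/R_0)$, as is its derivative. So $w$ is injective, and the image of the middle half of the strip contains a vertical line.

On that line $\tilde\chi=(w')^{1/2}\chi$ solves $\tilde\chi_{ww}=(\tau^2+\tilde V)\tilde\chi$. The Schwarzian term $\tilde V$ is periodic, and it is $O(1/R_0)$ by Cauchy's estimates. Since $|\tau|\ge1/40$, Volterra iteration over one period gives the trace of the monodromy as

$$
2\cos2\pi\tau+O\big(e^{2\pi|\mathrm{Im}\,\tau|}/R_0\big).\tag{3.2}
$$

By Rouché's theorem, $\kappa\mapsto\tau$ has a holomorphic inverse on the $L/20$-neighbourhood of the convex hull of $\Sigma$. By Cauchy's estimates, $\partial\kappa/\partial\tau=O(1)$ on the $L/25$-neighbourhood. Now let $h$ be within $1/100$ of $\Sigma$. On the circle $|\tau-h|=1/100$,

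$$
|\cos2\pi\tau-\cos2\pi h|=2|\sin\pi(\tau-h)\sin\pi(\tau+h)|\ge C^{-1}e^{2\pi|\mathrm{Im}\,h|}.
$$

For large $R_0$, the trace therefore equals $2\cos2\pi h$ at exactly one point $\tau(h,b)$ inside the circle. This point is holomorphic in $(h,b)$, and $|\tau-h|<1/100$ implies $\partial_h\tau=O(1)$ on $\Sigma$. The corresponding $E=\kappa^2$ obeys $|E|\le CL^2$ and $|\partial_hE|\le CL$. Cauchy's estimates in $b$ give (3.1).

At $b=0$ the exponents at infinity are $\pm\kappa$, and $\tau=\kappa$ by the residue theorem, so $E(h,0)=h^2$. The whole construction commutes with complex conjugation. ∎

For the rest of this section $E=E(h,b)$. The eigenfunctions of the monodromy are

$$
\psi_\pm=z^{\frac12\pm h}\sum_{n\in\mathbb Z}\alpha_n^\pm z^n,\qquad |z|>1 .
$$

We take them holomorphic in $b$, with $\psi_\pm=(z/2)^{\frac12\pm h}(1+O(1/z))$ at $b=0$. In formulas that involve Gamma functions we assume $\mathrm{Re}\,\delta>|s|$.

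### 3.2 Near region

At $b=0$, (2.3) is the $SL(2,R)$ Casimir equation. With $u=(z-1)/2$,

$$
\psi_{in}\propto\Xi(u)\,{}_2F_1\big(\delta-ik,1-\delta-ik;1-i(k+q);-u\big),\qquad \Xi=u^{\frac{1-i(k+q)}2}(u+1)^{\frac{1-i(k-q)}2}.
$$

The solution $\psi_{out}$ follows by $(k,q)\to(-k,-q)$. The connection formula at large $u$ gives $\psi_{in/out}\propto\psi_++G_\pm\psi_-$, where

$$
G_\pm=\frac{\Gamma(-2h)}{\Gamma(2h)}\,\frac{\Gamma(\delta\mp iq)}{\Gamma(1-\delta\mp iq)}\,\frac{\Gamma(\delta\mp ik)}{\Gamma(1-\delta\mp ik)} .\tag{3.3}
$$

### 3.3 Far region

Let $b\to0^+$ at fixed $y=bz$. Then (2.3) tends, locally uniformly in $y\ne0$, to the Whittaker equation

$$
\psi_{yy}+\Big[1+\frac{2p}{y}+\frac{\frac14-h^2}{y^2}\Big]\psi=0 .
$$

The eigenvalues of the monodromy are distinct, so its eigenlines converge. The coefficient $\alpha_0^\pm$ can be computed on any circle, and this fixes the scale:

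$$
b^{\frac12\pm h}\psi_\pm\ \longrightarrow\ \text{the Whittaker solution }(y/2)^{\frac12\pm h}(1+O(y)).\tag{3.4}
$$

Moreover, $U/b^2=-1-2p/y+O(y^{-2})$ uniformly for $|y|\ge1$. Hence the lines of $\psi_{up/dn}$ converge to those of the Whittaker functions $W_{\pm ip,h}(\mp2iy)$. Their connection formula gives $\psi_{up/dn}\propto(F_\pm+o(|b^{2h}|))\psi_++\psi_-$, where

$$
F_\pm=(4b)^{2h}e^{\mp i\pi h}\,\frac{\Gamma(-2h)}{\Gamma(2h)}\,\frac{\Gamma(\delta\mp ip)}{\Gamma(1-\delta\mp ip)} .\tag{3.5}
$$

### 3.4 The expansion coefficients

Write $\psi_+=\Xi(u)e^{2ibu}\sum_{x\in h+\mathbb Z}d_x\,u^{x+ik-1/2}$ for $|u|>1$. Substitution in (2.3) gives a recursion of the usual three-term type,

$$
(x+\tfrac12+ik)(x+\tfrac12-iq)\,d_{x+1}+\big[x^2+4ibx+2b(q+p-k)\big]d_x+4ib(x-\tfrac12-ip)\,d_{x-1}=E\,d_x .\tag{3.6}
$$

Let $\mathsf J_n$ be the tridiagonal matrix defined by the left side on $x=h-n,\dots,h+n$.

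**Lemma 2.** *The coefficient $e_n(h)$ is the coefficient of $b^n$ in the eigenvalue of $\mathsf J_n$ that tends to $h^2$. It is polynomial in $k,q,p$ and rational in $h$, with poles only at $2h=\pm1,\dots,\pm n$. It is real when $h,k$ are real and $p=\bar q$.*

*Proof.* At $b=0$ the matrix is upper triangular, and $h^2$ is separated from the other eigenvalues by the gaps $j(j+2h)$, $0<|j|\le n$. Let $E^{(n)}(b)$ be the perturbed eigenvalue and $l$ its left eigenvector, with $l_h=1$. Every subdiagonal entry carries a factor $b$, so $l_{h-j}=O(b^j)$ for $j\geq 0$. Integrating (3.4) on $|u|=1/b$ gives $d_{h+j}=O(b^j)$ for $j\ge0$, and $d_h\ne0$ at $b=0$.

Pair (3.6) with $l$. Only the two boundary terms remain:

$$
(E^{(n)}-E)\;l\cdot d=O(d_{h+n+1})+O(b\,l_{h-n})=O(b^{n+1}).
$$

At $b=0$ we have $l\cdot d=d_h\neq0$. This proves the first claim. The second follows from finite-dimensional perturbation theory, whose only denominators are the gaps.

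The characteristic polynomial of $\mathsf J_n$ involves only the diagonal and the products of opposite off-diagonal entries. These are symmetric under $q\leftrightarrow p$. By Lemma 1, the polynomial $e_n$ has real coefficients for real $h$. Together these facts give the last claim. ∎

The first two coefficients are

$$
e_1=\frac{2kqp}{h^2-\frac14},\qquad e_2=f(h-\tfrac12)-f(h+\tfrac12),\qquad f(x)=\frac{2(x^2+k^2)(x^2+q^2)(x^2+p^2)}{x^3(4x^2-1)} .\tag{3.7}
$$

### 3.5 Near-far matching

Define

$$
\Phi(h)=\sum_{n\ge1}\frac{e_n'(h)}{n}\,b^n,\qquad \gamma(x)=\Gamma(\delta+ix)\Gamma(\delta-ix).
$$

The next statement is the connection formula of [13], on the domain of Lemma 1. We need it as a theorem, so we derive it directly from the differential equation. The mechanism is the one behind the Matone relation and the Darboux coordinates of [20].

**Proposition 3.** *Let $h\in\Sigma$ and $0<b<c_0L/v$. The solutions $\psi_\pm$ can be normalized so that, exactly,*

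$$
\psi_{in/out}\propto\psi_++G_\pm\psi_-,\qquad \psi_{up/dn}\propto e^{\Phi}F_\pm\psi_++\psi_- .\tag{3.8}
$$

*Consequently, at $E=E(h,b)$,*

$$
\mathcal P=\frac{\mathcal P_0(h)\,e^{\Phi}}{(1-G_+F_+e^\Phi)(1-G_-F_-e^\Phi)},\qquad
\mathcal P_0(h)=\frac{(4b)^{2h}e^{\pi p}\sinh\pi(k+q)\,\gamma(k)\gamma(q)\gamma(p)}{\pi\,\Gamma(2h)^2\,\Gamma(2h+1)^2}.\tag{3.9}
$$

*Proof.* Let $D=b\,d/db$ at fixed $h,k,q,p$. For a function $\xi(z)$, set

$$
\mathcal L_\xi=\xi\partial_z-\tfrac12\xi',\qquad \mathcal T\xi=2U\xi'+U'\xi-\tfrac12\xi''' .
$$

Every family of solutions satisfies

$$
(\partial_z^2-U)\mathcal L_\xi\psi=(\mathcal T\xi)\psi,\qquad(\partial_z^2-U)D\psi=(DU)\psi .\tag{3.10}
$$

For any variation, denoted by a dot, $W(\psi_-,\dot\psi_+)'=\dot U\psi_+\psi_-$. Integrating around a large circle gives

$$
W(\psi_-,\psi_+)\,\dot h=\frac1{2\pi i}\oint\dot U\,\psi_+\psi_-\,dz .\tag{3.11}
$$

Varying $h$ at fixed $b$ shows that $W(\psi_-,\psi_+)=\varkappa\,\partial_hE$, where $\varkappa$ is the coefficient of $1/z$ in $\psi_+\psi_-/(z^2-1)$. In particular $\varkappa\ne0$. The single-valued function $g=\psi_+\psi_-/\varkappa$ then obeys

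$$
\mathcal Tg=0,\qquad \mathcal L_g\psi_\pm=\pm\tfrac12(\partial_hE)\,\psi_\pm,\qquad\oint g\,DU\,dz=0 .
$$

The last equation is (3.11) applied to $D$.

Split the Laurent series of $g/(z^2-1)$ into nonnegative and negative powers. This gives $g=\xi_H+\xi_\infty$, where $\xi_H$ is entire and vanishes at $z=\pm1$, while $\xi_\infty=z+O(1)$ at infinity. Therefore $\mathcal T\xi_\infty=-\mathcal T\xi_H$ is meromorphic in the plane, with at most simple poles at $\pm1$, and it equals $-2b^2-2bp/z+O(z^{-2})$ at infinity.

The function $DU$ has the same poles and asymptotics. The two can differ only by a multiple of $1/(z^2-1)$. Since $\mathcal T$ is antisymmetric, $\oint g\,\mathcal T\xi_\infty\,dz=0$, and pairing with $g$ shows that the multiple is zero. So $DU=\mathcal T\xi_\infty=-\mathcal T\xi_H$. By (3.10), the operators

$$
\nabla_H=D+\mathcal L_{\xi_H},\qquad\nabla_\infty=D-\mathcal L_{\xi_\infty}=\nabla_H-\mathcal L_g
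$$

map families of solutions to families of solutions. They have three properties.

- Both preserve the lines of $\psi_\pm$, because $h$ is fixed and the vector fields are single-valued.
- $\nabla_H$ preserves the lines of $\psi_{in/out}$, because $\xi_H(1)=0$ and $i(k+q)\notin\mathbb Z$.
- $\nabla_\infty$ preserves the lines of $\psi_{up/dn}$, because these solutions are characterized by exponential decay as $z\to\pm i\infty$, and $\xi_\infty=O(z)$.

At $b=0$ we have $\xi_H=0$. We can therefore rescale $\psi_\pm$ by holomorphic factors, equal to $1$ at $b=0$, so that $\nabla_H\psi_\pm=0$. In this basis the lines of $\psi_{in/out}$ do not depend on $b$, and they are given by (3.3).

In the same basis $\nabla_\infty\psi_\pm=\mp\frac12(\partial_hE)\psi_\pm$. So for $\psi_{up}$ and $\psi_{dn}$, the ratio $\lambda$ of the $\psi_+$ and $\psi_-$ components obeys

$$
D\lambda=(\partial_hE)\lambda=(2h+D\Phi)\lambda .
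$$

The limit (3.5) fixes the integration constant, which proves (3.8).

Finally, the reflection formula for the Gamma function gives

$$
G_+-G_-=\frac{i\,\gamma(k)\gamma(q)\sinh\pi(k+q)}{\pi\,\Gamma(2h)\Gamma(2h+1)},\qquad F_+-F_-=\frac{i\,(4b)^{2h}e^{\pi p}\gamma(p)}{\Gamma(2h)\Gamma(2h+1)} .
$$

Inserting (3.8) in (2.6) yields (3.9). ∎

### 3.6 Dual calculations in WCFT

We use the dictionary of [8], with spectral flow parameter $\mu$:

$$
X=\frac{r_0}{a}\phi,\qquad Y=\frac t{2M}-\frac{M+\mu r_0}{a}\phi,\qquad (X,Y)\sim\big(X+2\pi i,\ Y+2\pi i(1-\mu)\big).
$$

The case $a=0$ is understood as a limit. A bulk mode becomes $e^{-i\Omega X+iQY}$, with $Q=-\epsilon$ and $\Omega+\mu Q=k$. At fixed charge, dependence on $\Omega$ is therefore dependence on $m$. The $k$ dependence of $G_+$ in (3.3) is that of the WCFT retarded correlator [6, 8].

The thermal two point function of a primary is [6]

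$$
G^>(X,Y)=e^{iQ(Y+\mu X)}\Big[2i\sinh\frac{X-i0}2\Big]^{-2\delta}.
$$

The opposite ordering is fixed by the KMS condition along the full thermal circle,

$$
G^<(X,Y)=G^>\big(X-2\pi i,\ Y-2\pi i(1-\mu)\big)=e^{2\pi Q}e^{iQ(Y+\mu X)}\Big[-2i\sinh\frac{X+i0}2\Big]^{-2\delta}.
$$

The factor $e^{2\pi Q}$ is missed if only the sign of $i0$ is reversed. The golden rule cross section is the Fourier transform of $G^>-(-1)^{2s}G^<$, per unit length in $Y$. Shift the contours by $\mp i\pi$ and use $\int e^{ikX}(2\cosh\frac X2)^{-2\delta}dX=\gamma(k)/\Gamma(2\delta)$. Since $(-1)^{2s}e^{2\pi Q}=e^{-2\pi q}$, the result is

$$
\sigma(\delta)=2e^{-\pi q}\sinh\pi(k+q)\,\frac{|\Gamma(\delta+ik)|^2}{\Gamma(2\delta)} .\tag{3.12}
$$

For bosons this vanishes exactly at the superradiant threshold, with no expansion in $Q$. Comparing with (3.9), we find

$$
\mathcal P_0=\mathcal N(\delta)\,\sigma(\delta),\qquad \mathcal N(\delta)=\frac{(4b)^{2\delta-1}e^{2\pi\epsilon}\,|\Gamma(\delta+s+i\epsilon)\Gamma(\delta-s+i\epsilon)|^2}{2\pi\,\Gamma(2\delta-1)^2\,\Gamma(2\delta)}\tag{3.13}
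$$

for real $\delta$. At fixed weight, $\mathcal N$ does not depend on $\Omega$. Apart from the weight, the spin enters only through the complex charges $q$ and $p$.

## 4 Physical multipoles

### 4.1 Uniform matching

Proposition 3 does not cover the physical problem. The physical $2h$ starts at the integer $2\ell+1$, and for large $\ell$ it passes many other integers as $\omega$ grows. We avoid these resonances by estimating on a contour around them and using the analyticity of $1/\mathcal P$. Set

$$
N=\Big\lfloor2L(1-\sqrt\eta)-\tfrac12\Big\rfloor,\qquad E_N(h)=h^2+\sum_{n=1}^Ne_n(h)b^n,\qquad\Phi_N(h)=\sum_{n=1}^N\frac{e_n'(h)}{n}b^n .
$$

**Theorem 1.** *There are absolute constants $\eta_0,C>0$ such that the following holds for all $0\le a<M$, all $s,\ell,m$ as in section 2, and $0<\eta\le\eta_0$. The equation $E_N(h)=E_{\ell m}$ has exactly one root with $|h-L|<L\sqrt\eta$. This root is real and satisfies $|h-L|\le CL\eta$. With $\delta=h+\frac12$,*

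$$
\mathcal P=\mathcal N(\delta)\,\sigma(\delta)\,e^{\Phi_N(h)}(1+\rho),\qquad|\rho|\le(C\eta)^{2\ell+1/2}.\tag{4.1}
$$

*Proof.* Take $\eta_0\le1/400$, and decrease it as needed below. Consider the rectangle

$$
\mathcal R=\{h:\ N+\tfrac12\le\mathrm{Re}\,2h\le4L+\tfrac12,\ \ |\mathrm{Im}\,h|\le L/2\}.
$$

It contains the disc $|h-L|\le L\sqrt\eta$, and $N+\frac12\ge3L/5$. The $\frac1{40}$-neighbourhood of $\partial\mathcal R$ lies in $\Sigma$. On this neighbourhood and on $\mathcal R$ we have $\mathrm{Re}\,\delta-|s|\ge L/10$.

*The root.* By Lemma 2, the coefficients $e_1,\dots,e_N$ have no poles in $\mathcal R$. The maximum principle extends (3.1) from $\partial\mathcal R$ to $\mathcal R$ for $n\le N$. Together with (2.5), this gives

$$
|E_N(h)-h^2|+|E_{\ell m}-L^2|\le CL^2\eta\qquad\text{on }\mathcal R .
$$

On the circle $|h-L|=L\sqrt\eta$ we have $|h^2-L^2|\ge L^2\sqrt\eta$. Rouché's theorem gives a unique root inside, and the displayed bound gives $|h-L|\le CL\eta$. The root is real by uniqueness and Lemma 2.

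*Two Stirling estimates.* In the regions just described, $|\delta\pm ik|\asymp vL$, and $|h|$, $|\delta\pm iq|$, $|\delta\pm ip|$ are all $\asymp L$. The asymptotics of the digamma function give

$$
\partial_h\log\mathcal P_0=2\log(4b)+2\log(vL)+4\log L-8\log L+O(1)=2\log\zeta+O(1).\tag{4.2}
$$

Near $\partial\mathcal R$, $|\sin2\pi h|$ is bounded below. For $x\in\{\pm k,\pm q,\pm p\}$, the reflection and Stirling formulas give

$$
\Big|\frac{\Gamma(-2h)}{\Gamma(2h)}\Big|\le C^LL^{-4\mathrm{Re}\,h},\qquad\Big|\frac{\Gamma(\delta-ix)}{\Gamma(1-\delta-ix)}\Big|=\frac{|\gamma(x)\cos\pi(h+ix)|}{\pi}\le C^L(L+|x|)^{2\mathrm{Re}\,h}.
$$

For large real $k$, the growth $e^{\pi|k|}$ of the cosine cancels the decay of $\gamma(k)$, so the second bound is uniform in $k$. Since $|\Phi|\le CL\zeta$, we obtain near $\partial\mathcal R$

$$
|G_\pm F_\pm e^\Phi|\le C^L\zeta^{2\mathrm{Re}\,h}.\tag{4.3}
$$

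*The boundary.* Define

$$
H(h)=\frac{\mathcal P_0(h)\,e^{\Phi_N(h)}}{\mathcal P|_{E=E_N(h)}} .
$$

This function is holomorphic on $\mathcal R$, because $1/\mathcal P$ is entire in $E$. Let $h\in\partial\mathcal R$. By (3.1),

$$
|E(h,b)-E_N(h)|\le L^2(C\zeta)^{N+1},\qquad|\Phi(h)-\Phi_N(h)|\le L(C\zeta)^{N+1}.
$$

On the disc of radius $\frac1{40}$ around $h$, the derivative of $E$ differs from $2h$ by at most $\frac1{20}+CL\zeta<|h|$. Also, $L(C\zeta)^{N+1}$ is uniformly small, since $N+\frac12\ge3L/5$. Hence there is a point $\tilde h$ with

$$
E(\tilde h,b)=E_N(h),\qquad|\tilde h-h|\le L(C\zeta)^{N+1}.
$$

Proposition 3 applies at $\tilde h$ and gives

$$
H(h)=\frac{\mathcal P_0(h)}{\mathcal P_0(\tilde h)}\;e^{\Phi_N(h)-\Phi(\tilde h)}\prod_\pm\big(1-G_\pm F_\pm e^\Phi\big)\Big|_{\tilde h}.
$$

By (4.2), the logarithm of the first factor is $O(|\tilde h-h||\log\zeta|)$. By Cauchy's estimate for $\Phi$, the exponent in the second factor is at most $L^2(C\zeta)^{N+1}$ in modulus. For the product we use (4.3), with $\mathrm{Re}\,2\tilde h\ge N+\frac12-2|\tilde h-h|$ and $|\tilde h-h||\log\zeta|\le1$. Powers of $L$ and factors $C^L$ are absorbed in $C^{N+1/2}$. We conclude that

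$$
|H-1|\le(C\zeta)^{N+1/2}\qquad\text{on }\partial\mathcal R .
$$

*The interior.* By the maximum principle, the same bound holds at the physical root, whether or not it is resonant. There $1+\rho=1/H$, so $|\rho|\le(C\eta)^{N+1/2}$ by (2.5).

If $2L\sqrt\eta\le\frac12$, then $N=2\ell$. Otherwise $0<2\ell-N<2L\sqrt\eta+\frac12<4L\sqrt\eta$. In both cases $\eta^{N-2\ell}\le\exp\big(4L\sqrt\eta\log\frac1\eta\big)\le e^{3L}$. This proves (4.1). ∎

At fixed $\ell$, Theorem 1 determines $\mathcal P$ through relative order $\omega^{2\ell}$, including all logarithms. At fixed $\omega$, of any size, the relative error decays faster than any exponential in $\ell$.

As an example, take $a=0$ and $s=\ell=2$. Then (3.7) gives $h=\frac52-\frac{107}{210}\epsilon^2+\dots$, and (4.1) expands to

$$
\mathcal P=\frac{4\epsilon^6}{225}\Big[1+\pi\epsilon+\Big(\frac{1284889}{176400}+\frac{2\pi^2}3-\frac{107}{105}(\log2\epsilon+\gamma_E)\Big)\epsilon^2+\dots\Big].
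$$

Together with the leading $\ell=3$ term $\epsilon^8/99225$, this reproduces the absorptive coefficients through $\epsilon^8$ in appendix F of [18].

### 4.2 Range of a single WCFT primary

In (4.1), both $\delta$ and $\Phi_N$ depend on $\Omega$. The matching of [8] requires more: the weight and normalization may depend on the charge, but not on $\Omega$. Define

$$
\delta_0=\frac12+\sqrt{L^2-\frac{15}2M^2\omega^2}.
$$

The coefficient $15/2$ is the large-$\ell$ value found from the expansion of $\nu$ in [10]. The weight used in [8] has $4$ in its place.

**Theorem 2.** *Fix $a/M\in[0,1)$ and let $\ell\ge1$. For sufficiently small $\eta$, uniformly in $\ell$ and $m$,*

$$
\log\frac{\mathcal P}{\mathcal N(\delta_0)\sigma(\delta_0)}=-\frac{a^2\omega^2m^2}{2L^3}+O\Big(\frac{M\omega+M^3\omega^3}{L^2}\log\frac1\eta\Big).\tag{4.4}
$$

*Suppose $a>0$, and consider any sequence $(\omega,\ell)$ with $\eta\to0$. There exist $\delta_*>0$ and $\mathcal N_*>0$, depending on $(\omega,\ell)$ but not on $m$, with*

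$$
\max_{|m|\le\ell}\Big|\frac{\mathcal P}{\mathcal N_*\sigma(\delta_*)}-1\Big|\longrightarrow0
$$

*if and only if $M^2\omega^2/\ell\to0$.*

*Proof.* Constants may now depend on $a/M$. Thus $k=O(L)$ and $\zeta\asymp\eta$. Put $c=a\omega$ and $\vartheta=\eta/L+L\eta^3=(M\omega+M^3\omega^3)/L^2$.

*The angular eigenvalue.* Let $E_\theta=A+(s+\frac12)^2+c^2$. Equation (2.1) reads $((x^2-1)S')'+VS/(x^2-1)=0$, with

$$
V=-(m^2+s^2+2msx)+(x^2-1)\big[c^2(1-x^2)+2csx+\tfrac14-E_\theta\big].
$$

Let $\langle\cdot\rangle$ denote the average with the normalized density $S^2$. Integration by parts with the vector fields $(x^2-1)\partial_x$ and $x(x^2-1)\partial_x$ gives the virial identities

$$
\langle V'\rangle=0,\qquad\langle2V+xV'+3x^2-1\rangle=0 .
$$

The boundary terms vanish because $S\sim(1\mp x)^{|m\pm s|/2}$ at the endpoints. By min-max, $E_\theta=L^2+O(c+c^2)$. The two identities then give, in turn,

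$$
\langle x\rangle=O\Big(\frac1L+\frac{c^2}{L^2}\Big),\qquad\langle x^2\rangle=\frac12\Big(1-\frac{m^2}{L^2}\Big)+O\Big(\frac{1+c^2}{L^2}\Big).
$$

Integrating the Feynman-Hellmann relation $dE_\theta/dc=2c\langle1-x^2\rangle+2s\langle x\rangle$, we obtain

$$
E_{\ell m}=L^2+\frac{c^2}2\Big(1+\frac{m^2}{L^2}\Big)-8M^2\omega^2+O(L\vartheta).\tag{4.5}
$$

*The radial series.* For $\ell\ge1$ and small $\eta$ we have $N\ge2$. From (3.7), $be_1=O(L\vartheta)$, $be_1'=O(\vartheta)$, and

$$
e_2=-\frac12+\frac{k^2}{2h^2}+O\Big(\frac{1+\epsilon^2}{L^2}\Big),\qquad e_2'=-\frac{k^2}{h^3}+O\Big(\frac{1+\epsilon^2}{L^3}\Big).
$$

By (3.1) on $\mathcal R$, the terms with $n\ge3$ contribute $O(L^2\eta^3)$ to $E_N$ and $O(L\eta^3)$ to $\Phi_N$. Using $bk=2M^2\omega^2-cm$ and $h=L(1+O(\eta))$, we find

$$
E_N=h^2-\frac{b^2}2+\frac{c^2m^2}{2L^2}+O(L\vartheta),\qquad\Phi_N=-\frac{c^2m^2}{2L^3}+O(\vartheta).
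$$

When we equate $E_N$ with (4.5), the $m^2$ terms cancel. Since $b^2+c^2=M^2\omega^2$, the result is $h^2=L^2-\frac{15}2M^2\omega^2+O(L\vartheta)$. Hence $\delta-\delta_0=O(\vartheta)$. Now (4.4) follows from (4.1), (4.2) and $\rho=O(\eta/L)$.

*The threshold.* Let $\Lambda=M^2\omega^2/L=L\eta^2$. If $\Lambda\to0$, the right side of (4.4) tends to zero, and we may take $\delta_*=\delta_0$ and $\mathcal N_*=\mathcal N(\delta_0)$.

Conversely, suppose that $\delta_*,\mathcal N_*$ exist and that $\Lambda$ is bounded below along a subsequence. Then $L\to\infty$, $\Lambda=o(L)$, and the remainder in (4.4) is $o(\Lambda)$. The thermal factor in (3.12) does not depend on the weight, so

$$
\log\Big|\frac{\Gamma(\delta_*+ik)}{\Gamma(\delta_0+ik)}\Big|^2=\text{const}-\frac{\Lambda a^2m^2}{2M^2L^2}+o(\Lambda)
$$

uniformly in $m$. Take $m=\beta L+O(1)$ with $0<\beta<1$, so that $k/L\to-a\beta/r_0$. Subtract the same equation at the smallest $|m|$, where $k=k_0=o(L)$. With $\Psi$ the digamma function,

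$$
\int_{\delta_0}^{\delta_*}2\,\mathrm{Re}\big[\Psi(t+ik)-\Psi(t+ik_0)\big]dt=-\frac{\Lambda a^2\beta^2}{2M^2}+o(\Lambda).
$$

The integrand is positive for all $t>0$, because $\mathrm{Re}\,\Psi(t+ik)$ increases with $|k|$. For $L/2\le t\le2L$ it equals $\log(1+k^2/t^2)+o(1)$, which is bounded below. As $\delta_0/L\to1$ and $\Lambda=o(L)$, this forces $\delta_*-\delta_0=O(\Lambda)$. Along a further subsequence, $(\delta_*-\delta_0)/\Lambda$ has a limit $\lambda_*$, and

$$
\lambda_*\log\Big(1+\frac{a^2\beta^2}{r_0^2}\Big)=-\frac{a^2\beta^2}{2M^2}\qquad\text{for all }0<\beta<1 .
$$

This is impossible for $a>0$. ∎

## 5 Summary and discussion

We have compared the absorption of scalar and higher spin waves by a non-extreme Kerr black hole with WCFT correlators at finite $U(1)$ charge. The KMS condition on the full thermal circle gives the exact superradiant factor. For a rotating black hole and $M\omega\ll\ell$, one primary of fixed weight describes all the azimuthal modes precisely when $M^2\omega^2\ll\ell$. Up to $M\omega=\eta_0(\ell+\frac12)$, the same correlator describes the absorption with an exponentially small error, provided that its weight and coupling depend on the momentum as in Theorem 1.

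These are statements about the bulk equation and its agreement with the WCFT form. The weight, the normalization $\mathcal N$ and the factor $e^{\Phi_N}$ were computed in the bulk and have not been derived from a field theory. Theorem 2 shows that a dual description at $M\omega\sim\sqrt\ell$ needs more than a constant coupling to one primary, and (4.4) gives the first correction that it has to produce. We have not computed $\eta_0$. It would be interesting to know how close to the light ring frequency a formula like (4.1) remains valid.
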